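\documentclass[twoside,fleqn]{article}
\usepackage{amsmath}
\newcommand{\Abs}{{\cal A}}
\title{The Pion Cloud of a Small Onium: Wee Partons and the Size of the Black Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This note returns to Bjorken's 1997 argument that the pion cloud of a small color dipole takes over its scattering at high energy. From standard assumptions of analyticity and two-pion unitarity it obtains the following:
\begin{enumerate}
\item The exact large-distance law for the momentum density and the $x$ distribution of the cloud. For a Coulombic onium of radius $a$ this gives $x\propto a^2$, with the coefficient.
\item A proof that the edge of the cloud stays transparent well past the energy at which his momentum-density criterion would make it black.
\item The bound $\bar\sigma_{\rm tot}\le(\pi/m_\pi^2)(\ln s-q\ln\ln s)^2$ at large $s$ for {\em every} $q$, for onia and also for pions. Earlier forms of the Froissart bound have a fixed $q$.
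\end{enumerate}
\end{abstract}

\section{GENERALITIES}

How does a very small color dipole become an ordinary hadron at very high energy? Bjorken's answer \cite{bj} was that even a small dipole disturbs the chiral condensate, and so carries a faint pion cloud. From this he drew two conclusions.

The first is that the cloud supplies wee partons, below a critical $x$ proportional to the squared size of the dipole. The second is that the cloud interacts strongly once it is boosted to a momentum density of about 1~GeV/fm$^2$. Both were offered as qualitative arguments.

At large impact parameter $b$, where the cloud is cleanly separated from everything else, both can be decided. The first is right, and Section 3 gives the whole distribution in $x$. The second is not. The energy needed to blacken the cloud at distance $b$ exceeds his estimate by a factor that grows faster than any power of $b$.

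The second result has a use beyond onia, because the momentum-density criterion almost saturates the Froissart bound. Let $m$ be the pion mass and $\bar\sigma_{\rm tot}(s)$ the total cross section averaged over $[s,2s]$. Section 4 shows that, for every $q$ and all $s$ above some $s_q$,
\begin{equation}
\bar\sigma_{\rm tot}(s)\le\frac{\pi}{m^2}\Big[\ln\frac{s}{m^2}-q\,\ln\ln\frac{s}{m^2}\Big]^2 .
\label{froi}
\end{equation}

The two theorems below follow from the assumptions listed at the start of Section 3. These are the usual ones of dispersion theory, and I do not derive them from the QCD Lagrangian. The dependence on the onium radius is a leading-order calculation in the multipole expansion.

\section{SOME EARLIER WORK}

{\em Forces between small dipoles} (Bhanot and Peskin \cite{bp}; Fujii and Kharzeev \cite{fk}): The multipole expansion gives the coupling of an onium to light hadrons. Fujii and Kharzeev used it with a spectral representation to compute the static two-pion force. I use the same tools for parton distributions.

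{\em Peripheral partons} (Strikman and Weiss \cite{sw}; Perevalova et al.\ \cite{ppvv}): The large-$b$ partons of the nucleon have been computed from pion exchange with $N$ and $\Delta$ intermediate states. Those of the pion have been computed by summing chiral logarithms. Building a pion flux from a pion-hadron cross section goes back to the multiperipheral model \cite{afs}. Theorem 1 includes all intermediate states and shows in what sense such a flux is exact.

{\em Pion loops in the Pomeron} (Anselm and Gribov \cite{ag}; Levin and collaborators \cite{lev}): Two-pion tails have been added to the soft Pomeron and to BFKL amplitudes. These calculations start from a model of the exchange.

{\em Corrections to the Froissart bound}: The coefficient $\pi/m^2$ is classical \cite{fr}. Martin and Roy \cite{mr} fixed the scale of the logarithm. The recent bound of Correia, Georgoudis and Guerrieri \cite{cgg}, for a finite spin-two scattering length, corresponds to $q=1/2$. It does not use elastic unitarity.

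The closest predecessor of (\ref{froi}) is due to Yndur\'ain \cite{yn}, who used unitarity in the crossed channels to reach a larger fixed power. (I recall it as $q=7/2$; nothing here depends on the value.) Martin \cite{mar} has asked how much more elastic unitarity can give. The idea that it restricts high-energy behavior at all is Gribov's \cite{gr}. I know of no earlier result with $q$ arbitrary.

\section{THE CLOUD}

This section covers (1) the assumptions, (2) the wee partons far from a hadron, (3) their dependence on the size of an onium, and (4) finite distances.

\smallskip\noindent
1. {\em Kinematics and assumptions}:

Let $A$ and $B$ be distinct, stable, spinless, self-conjugate isoscalars. Examples are $\eta_b$ and $\eta_c$ with annihilation switched off. I consider four elastic amplitudes, $\pi\pi$, $A\pi$, $B\pi$ and $AB$, averaged over pion charges. For masses $M$ and $M'$ put
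\begin{gather*}
w=s-M^2-M'^2,\qquad w_0=2MM',\qquad \omega=\tfrac12(s-u)=w+\tfrac12t,\\
\omega_c^2=(\tfrac12t-2M^2)(\tfrac12t-2M'^2),\qquad t_0=4m^2,\qquad k^2=\tfrac14t-m^2 .
\end{gather*}
The $t$-channel cosine is $\omega/\omega_c$. With $p$ the $s$-channel momentum, the absorptive part is
\begin{equation}
\Abs(w,t)=\frac{8\pi\sqrt s}{p}\sum_l(2l+1)\,{\rm Im}f_l\;P_l\Big(1+\frac{t}{2p^2}\Big).
\label{pw}
\end{equation}
Here $0\le{\rm Im}f_l\le1$. For the $\pi\pi$ average the upper limit is $4/3$ for even $l$ and $2/3$ for odd $l$. All $t$ derivatives of $\Abs$ are nonnegative for $0\le t<t_0$.

Define the reduced Froissart--Gribov amplitudes
\begin{equation}
\begin{split}
h(J,t)&=\frac2\pi\int_{w_0}^\infty dw\,\Abs(w,t)\,\hat Q(J,w,t),\\
\hat Q&=\omega^{-J-1}\,{}_2F_1\Big(\frac{J+1}2,\frac{J+2}2;J+\frac32;\frac{\omega_c^2}{\omega^2}\Big).
\end{split}
\label{fg}
\end{equation}
For even $J\ge2$, $h$ is the coefficient of $\omega^J$ in the $J$th term of the $t$-channel Legendre series.

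\begin{itemize}
\item[(A1)] For $0\le t<t_0$ the fixed-$t$ dispersion relations hold with two subtractions, and $\int dw\,\Abs(w,t)\,w^{\zeta-3}<\infty$ for some $\zeta=\zeta(t)>0$. This is the Jin--Martin property \cite{jm}.

\item[(A2)] There are a disk around $t_0$ and a number $J_0\ge3$ with the following property. For even $J\ge2$, and for ${\rm Re}\,J\ge J_0$, each $h$ is analytic in the disk cut along $t\ge t_0$. It is continuous in $(J,t)$ up to both lips of the cut, $t_0$ included. Its boundary values obey
\begin{equation}
h^+_{XX'}-h^-_{XX'}=2i\varrho\,h^+_{X\pi}h^-_{\pi X'},\qquad
\varrho(J,t)=\frac{3\beta_Jk^{2J+1}}{16\pi\sqrt t},
\label{unit}
\end{equation}
where $\beta_J=\int_0^1(1-z^2)^Jdz$.

\item[(A3)] The impact-parameter densities $f_X(x,b)$ of gluons, or of quarks plus antiquarks, are nonnegative on $0<x\le1$ \cite{bur}. Their even moments are Fourier transforms of twist-two form factors $F_j^X(t)$. These obey dispersion relations with cut $t\ge t_0$, polynomially bounded spectral functions and two-pion unitarity. Also $F_j^\pi$ is continuous at $t_0$.
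\end{itemize}

For even $J$, (\ref{unit}) is the projection of the two-pion unitarity relation \cite{ff}
\[
{\rm Im}_t\,T_{XX'}=\frac{3k}{16\pi\sqrt t}\,\langle T_{X\pi}T^*_{\pi X'}\rangle ,
\]
where the brackets denote an angular average. The factor $\beta_J=2^JJ!/(2J+1)!!$ comes from the leading coefficient of $P_J$. For ${\rm Re}\,J\ge J_0$, (\ref{unit}) is the standard continuation, which follows from Mandelstam analyticity, polynomial boundedness and Carlson's theorem \cite{gr,csz}. Continuity at $t_0$ says that the scattering lengths are finite.

Just below $t_0$ one has $\hat Q(2,w,t)\ge\omega^{-3}$. Monotone convergence therefore gives
\begin{equation}
\int dw\,\Abs(w,t_0)\,w^{-3}<\infty .
\label{mass}
\end{equation}
Assumption (A3) is needed only for statements about partons and momentum densities.

\smallskip\noindent
2. {\em Wee partons at large distance}:

Let $\rho_A(b)=\int dx\,xf_A(x,b)$ be the momentum fraction per unit area. Define
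\[
C_A=\frac2\pi\int\frac{d\omega}{\omega^3}\,\Abs_{A\pi}(w,t_0),\qquad
H(z)=\int d^2b\,I_0(2mb)f_\pi(z,b),
\]
and $F=\int_0^1 zH(z)\,dz$. Take three independent random variables:
\begin{itemize}
\item $\Omega$, with distribution $(2/\pi C_A)\,\Abs_{A\pi}(w,t_0)\,d\omega/\omega^3$;
\item $Z$, with distribution $zH(z)\,dz/F$;
\item $\gamma$, with distribution $\frac12\gamma^2e^{-\gamma}d\gamma$.
\end{itemize}

\smallskip\noindent
{\bf Theorem 1.} {\em Assume (A1)--(A3) and $C_A,F>0$. As $b\to\infty$,
\begin{equation}
\rho_A(b)\sim\frac{3m^2C_AF}{32\pi^2}\,\frac{e^{-2mb}}{b^4}.
\label{rho}
\end{equation}
Under the weight $xf_A(x,b)\,dx/\rho_A(b)$, the variable $xb/m$ converges in distribution to $\gamma Z/\Omega$.}

\smallskip
{\em Proof.} Let $n$ be the light-like vector that defines $x$, with $n\cdot\Delta=0$ for the momentum transfer $\Delta$. The two-pion matrix element of the $j$th twist-two operator is $2F_j^\pi(t)(n\cdot k)^j$. Since $n$ is null, this is a pure spin-$j$ harmonic. The angular average thus selects $J=j$, and near threshold
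\begin{equation}
{\rm Im}\,F_j^A=\varrho(j,t)\,h_{A\pi}(j,t)\,F_j^\pi(t)^* .
\label{imF}
\end{equation}
For $b>0$ subtraction terms drop out, and
\begin{equation}
{\cal M}_j(b)\equiv\int_0^1dx\,x^{j-1}f_A(x,b)=\frac1{2\pi^2}\int_{t_0}^\infty dt\,K_0(b\sqrt t)\,{\rm Im}\,F_j^A(t).
\label{k0}
\end{equation}
At large $b$ only the endpoint matters. There $dt=4\,d(k^2)$ and
\[
K_0(b\sqrt t)\simeq\Big(\frac{\pi}{4mb}\Big)^{1/2}e^{-2mb-k^2b/m}.
\]
The $k^2$ integral gives $\Gamma(j+\frac32)(m/b)^{j+3/2}$. Since $\beta_j\Gamma(j+\frac32)=\frac12\sqrt\pi\,j!$,
\begin{equation}
{\cal M}_j(b)\sim\frac{3}{64\pi^2}\,\frac{e^{-2mb}}{b^2}\;j!\,\Big(\frac mb\Big)^j\,h_{A\pi}(j,t_0)\,F_j^\pi(t_0).
\label{mom}
\end{equation}

At $t=t_0$ one has $\omega_c=0$ for $A\pi$. By (\ref{fg}), (\ref{mass}) and dominated convergence, $h_{A\pi}(j,t_0)=C_A\langle\Omega^{2-j}\rangle$. Monotone convergence as $t\uparrow t_0$ gives $F_j^\pi(t_0)=F\langle Z^{j-2}\rangle$. Finally, $j!=2\langle\gamma^{j-2}\rangle$.

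The case $j=2$ is (\ref{rho}). Dividing (\ref{mom}) by it shows that every even moment of $xb/m$ tends to the same moment of $\gamma Z/\Omega$. Attach a random sign to both variables, so that all moments converge. The ratio $Z/\Omega$ is bounded, so the limit has a finite exponential moment and is determined by its moments. Convergence in distribution follows. $\Box$

\smallskip
The theorem says that the periphery is a gas of pions, each with parton content $H$. Their density in momentum fraction $y$ is
\[
n_\pi(y,b)=\frac{3e^{-2mb}}{32\pi^3mb}\;y\int d\omega\,\Abs_{A\pi}(w,t_0)\,e^{-y\omega b/m}.
\]
The mean number of partons in the limit law is proportional to $\langle\Omega\rangle\langle1/Z\rangle$. It is infinite whenever $\int\sigma_{A\pi}\,dw/w$ diverges, in line with Bjorken's expectation.

\smallskip\noindent
3. {\em Small onia}:

Let $A$ be a Coulombic $1S$ state with Bohr radius $a$ and binding energy $\epsilon=1/(m_Qa^2)\gg\Lambda_{\rm QCD}$. At leading order in the multipole expansion and in $1/N_c$, a gluon of energy $E$ dissociates it with cross section \cite{bp,ar}
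\[
\sigma_g=\frac{16^3\pi}{6N_c^2}\,a^3\epsilon\;V^{7/2}(1-V)^{3/2},\qquad V=\epsilon/E\le1 .
\]
The Wilson coefficients depend on $t$ only through corrections of order $t/\epsilon^2$. Hence
\[
\Abs_{A\pi}(w,t_0)=\omega\int dz\,H_g(z)\,\sigma_g\big(E=z\omega/2M\big),
\]
with the gluon distribution taken at the scale $\epsilon$. Elastic $A\pi$ scattering is of second order in the polarizability and is dropped.

Because $2M\epsilon=4/a^2$, one has $1/\omega=a^2zV/4$. The weight that defines $\Omega$ then factorizes into $zH_g(z)\,dz$ times $V^{7/2}(1-V)^{3/2}dV$. Using $B(\frac92,\frac52)=7\pi/1024$ gives $C_A=7\pi\epsilon a^5F_g/3N_c^2$. Theorem 1 becomes
\begin{equation}
\rho_A(b)\simeq\frac{7F_gF}{32\pi N_c^2}\,\epsilon a^5m^2\,\frac{e^{-2mb}}{b^4},\qquad
x\simeq\frac{ma^2}{4b}\;\gamma\,V\,Z_g\,Z .
\label{onium}
\end{equation}
Here $V$ has the beta distribution with parameters $(\frac92,\frac52)$, and $Z_g$ is an independent copy of $Z$ for gluons. In particular
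\[
\langle x\rangle\simeq\frac{27}{56}\,\frac{ma^2}{b}\,\langle Z_g\rangle\langle Z\rangle .
\]
This is the critical $x$ that Bjorken conjectured. It is proportional to $a^2$, apart from the logarithmic evolution of $Z_g$, and it also falls as $1/b$.

\smallskip\noindent
4. {\em Finite distances}:

At the same order, the $a^2$ law holds for all $b\gg1/\epsilon$. For $j=2,4$ the onium emits light hadrons through the spin-$j$ twist-two gluon operator, with coefficient \cite{bp,ar}
\[
D_j=4\epsilon a\,\frac{16^3}{3N_c^2}\,B\big(j+\tfrac52,\tfrac52\big)\Big(\frac{a^2}4\Big)^j .
\]
The $j$th moment of the gluon density is measured by the same operator. Operators of lower spin drop out because $n\cdot\Delta=0$. Those of higher dimension are suppressed by powers of $1/\epsilon b$.

So in (\ref{k0}) one has ${\rm Im}\,F_j^A=D_j\,\tau_j(t)$, where $\tau_j$ is the vacuum spectral function of that operator. It is a sum of squares, so it is at least its two-pion term $\varrho(j,t)|F^\pi_j(t)|^2$.

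Two things follow for gluons. The two-pion term is a lower bound on the momentum density at all these distances. And the root-mean-square fraction $({\cal M}_4/{\cal M}_2)^{1/2}$ is $a^2$ times a function of $b$, again up to logarithms. (For $j\ge6$ the rare elastic $A\pi$ configurations dominate the moments, and this argument does not apply.)

\section{THE BLACK DISK: HOW FAST CAN IT GROW?}

The Froissart bound comes from the convergence of (\ref{mass}). Unitarity at the two-pion threshold forces that integral to converge with room to spare.

\smallskip\noindent
{\bf Theorem 2.} {\em Assume (A1) and (A2). For each of the four amplitudes and every $q$,
\begin{equation}
\int_{w_0}^\infty\frac{dw}{w^3}\,\Big(\ln\frac w{m^2}\Big)^q\,\Abs(w,t_0)<\infty .
\label{main}
\end{equation}}

The idea is as follows. The $n$th Taylor coefficient in $t$ probes distances proportional to $n$. At $J=2$, its large-$n$ tail is entirely accounted for by two-pion exchange between shorter-range pieces. Positivity then leaves very little room for a rapidly growing disk, which would contribute to the same tail.

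Steps 1--5 give the proof, and steps 6 and 7 the consequences. I set $m=1$ in the proof.

\smallskip\noindent
1. {\em The amplitudes are positive up to a smooth remainder}:

Take a small $\delta>0$, to be fixed later, and write $t=t_0+\delta(y-1)$. Threshold is at $y=1$. A subscript $n$ denotes the coefficient of $y^n$. Then $\Abs=\sum_n\Abs_n(w)y^n$ with $\Abs_n\ge0$. Put $Y=\ln w\ge\ln2$ and
\[
\mu_n(dY)=\frac2\pi\,\Abs_n(w)\frac{dw}{w^3},\qquad \mu=\sum_n\mu_n .
\]
The measure $\mu$ does not depend on $\delta$, and it is finite by (\ref{mass}). We must show that all its moments are finite.

At $t=t_0$ one has $\omega^2-\omega_c^2=w^2-w_0^2+st>0$. So for $t$ in a fixed disk about $t_0$, the argument of the hypergeometric function stays away from $[1,\infty)$, and it is $O(w^{-2})$ at large $w$. Therefore
\[
\hat Q=w^{-J-1}(1+\chi),\qquad|\chi|\le C/w ,
\]
where $\chi$ is analytic in $t$ and $J$. The bound is uniform for $J$ in compact subsets of ${\rm Re}\,J>1$. For small $\delta$, Cauchy's estimate gives $|\chi_n|\le C2^{-n}/w$. Hence
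\begin{equation}
h_n(J)=\int e^{-(J-2)Y}\mu_n(dY)+e_n(J).
\label{split}
\end{equation}
The extra factor $1/w$ absorbs any power of $\ln w$. So for a given $q$, all $0\le i\le q$ and $2\le J\le3$,
\begin{equation}
|\partial_J^ie_n(J)|\le\bar e_n\equiv C_q\sum_{l=0}^n2^{-l}\,\|\mu_{n-l}\| .
\label{ebar}
\end{equation}
Here $\|\cdot\|$ is the total mass, and $C_q$ is independent of $\delta$.

\smallskip\noindent
2. {\em The two-pion cut can be removed}:

Define the pion loop
\[
L(J,y)=\frac1\pi\int_1^3\frac{\varrho(J,t(y'))}{y'-y}\,dy' .
\]
For ${\rm Re}\,J\ge2$ it is continuous up to the cut on $|y|\le2$, and $L^+-L^-=2i\varrho$. It is $O(\delta^{5/2})$ there, uniformly for $J$ in compact sets.

Using the integral for $\beta_J$, set $e^{-Y}=k^2(1-z^2)$. Then
\[
L_n(J)=\int e^{-(J-2)Y}\lambda_n(dY),
\]
with positive measures $\lambda_n$ on $Y>0$. Their total mass is $\lambda=\sum_n\|\lambda_n\|=O(\delta^{5/2})$, and $\sum_n\lambda_n$ has finite moments of all orders. Because $\varrho(2,t)\propto(y-1)^{5/2}$ at threshold, also $\sum_nn^2\|\lambda_n\|<\infty$.

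Now form the usual $K$-matrix,
\begin{equation}
\kappa_{XX'}=h_{XX'}-\frac{h_{X\pi}\,L\,h_{\pi X'}}{1+Lh_{\pi\pi}} .
\label{kmat}
\end{equation}
In matrix notation, with $L$ and $\varrho$ acting only in the pion entry,
\[
\kappa=(1+hL)^{-1}h=h(1+Lh)^{-1}.
\]
Use the first form on the upper lip and the second on the lower. Then
\[
\kappa^+-\kappa^-=(1+h^+L^+)^{-1}\big[h^+-h^--2ih^+\varrho h^-\big](1+L^-h^-)^{-1},
\]
which vanishes by (\ref{unit}).

Let ${\cal R}$ be the rectangle $2\le{\rm Re}\,J\le J_0$, $|{\rm Im}\,J|\le1$. Take $\delta$ so small that $|Lh_{\pi\pi}|\le\frac12$ in each of the following two cases.
\begin{itemize}
\item[a)] $J=2$ or $J$ on the right edge of ${\cal R}$, with $|y|\le2$. By (A2), $\kappa$ is continuous across the cut, and hence analytic for $|y|<2$. Thus $|\kappa_n(J)|\le C2^{-n}$.
\item[b)] $J$ anywhere in ${\cal R}$, with $|y|\le1$. Here the integral (\ref{fg}) is bounded by a constant times $\|\mu\|$. Thus $\kappa_n(J)$ is analytic inside ${\cal R}$, continuous on it, and $|\kappa_n(J)|\le C$.
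\end{itemize}

The harmonic measure of the right edge, seen from $J=2+\eta$, is at least $\sinh(\pi\eta/2)/\sinh(\pi(J_0-2)/2)$. The two-constants theorem therefore gives, for some $c>0$,
\begin{equation}
|\kappa_n(2)|\le C2^{-n},\qquad|\kappa_n(2+\eta)|\le Ce^{-c\eta n}\quad(0<\eta\le1).
\label{kap}
\end{equation}

\smallskip\noindent
3. {\em Two derivatives exist at threshold}:

At $J=2$ we have $h=\kappa(1-L\kappa)^{-1}$. Here $\kappa$ is analytic at $t_0$, and $1-L\kappa_{\pi\pi}=(1+Lh_{\pi\pi})^{-1}$ does not vanish. The first two $t$ derivatives of $L$ stay bounded as $t\uparrow t_0$, and so do those of $h(2,t)$.

Differentiate (\ref{fg}) once and then twice. Since $\hat Q\ge c\,w^{-3}$ and its $t$ derivatives are $O(w^{-3})$, one finds in turn that $\int dw\,w^{-3}\partial_t\Abs$ and $\int dw\,w^{-3}\partial_t^2\Abs$ stay bounded. Thus
\begin{equation}
\sum_nn^2\|\mu_n\|<\infty,\qquad\sum_nn^2\bar e_n<\infty .
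\label{n2}
\end{equation}

\smallskip\noindent
4. {\em A truncated moment bounds itself}:

Fix an integer $q\ge2$, and suppose that $\int Y^{q-2}d\mu<\infty$ for all four amplitudes. For $q=2$ this is (\ref{mass}). Put $\theta=1-1/q$, choose a cutoff $\ell_*\ge1$, and define
\[
\ell_n=\min\{(n+1)^\theta,\ell_*\},\qquad
S=\sum_{\rm amplitudes}\ \sum_n\int\min(Y,\ell_n)^q\,\mu_n(dY).
\]
The cutoff makes $S$ finite. I will bound it independently of $\ell_*$.

Let $\eta_n=1/(q\ell_n)$, and let ${\cal D}_n$ be the $q$th difference quotient in $J$:
\[
{\cal D}_n\phi=\eta_n^{-q}\sum_{i=0}^q(-1)^i\binom qi\phi(2+i\eta_n).
\]
It samples only $2\le J\le3$. It turns $e^{-(J-2)Y}$ into $[(1-e^{-\eta_nY})/\eta_n]^q$, and
\begin{equation}
\tfrac12\min(Y,\ell_n)\le\frac{1-e^{-\eta_nY}}{\eta_n}\le q\min(Y,\ell_n).
\label{two}
\end{equation}
Expand (\ref{kmat}) as $h=\kappa+\sum_{r\ge1}(-1)^{r-1}h(Lh)^r$, and apply ${\cal D}_n$ to the coefficient of $y^n$. By (\ref{split}) and (\ref{two}),
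\begin{equation}
2^{-q}S\le\sum_{\rm amplitudes}\sum_n\Big(|{\cal D}_ne_n|+|{\cal D}_n\kappa_n|+\sum_{r\ge1}\big|{\cal D}_n[h(Lh)^r]_n\big|\Big).
\label{master}
\end{equation}

The first term sums to at most $\sum\bar e_n$. For the second, note that $\eta_n\ge(n+1)^{-\theta}/q$. By (\ref{kap}),
\[
|{\cal D}_n\kappa_n|\le C(n+1)^{q-1}\big(2^{-n}+e^{-c'n^{1/q}}\big).
\]
This is summable, uniformly in $\ell_*$. It is here that unitarity at $J=2$ and at large $J$ are used together.

The third term is a sum of products of $2r+1$ Taylor coefficients $\phi_a$, whose indices $n_a$ add up to $n$. To each factor assign a positive measure $\nu_a$:
\begin{itemize}
\item for a factor $L$, the measure $\lambda_{n_a}$;
\item for a factor $h$, the measure $\mu_{n_a}$ plus an atom of mass $\bar e_{n_a}$ at $Y=1$.
\end{itemize}
Summed over $n_a$, the measures of the second kind have mass at most some $\nu_*$ that is independent of $\delta$.

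Consider an $i$th difference quotient of $\phi_a$, with $0\le i\le q$ and step $\eta_n$, taken anywhere in $[2,3]$. By (\ref{ebar}) and (\ref{two}), its modulus is at most $\int[q\min(Y,\ell_n)]^i\,d\nu_a$. The Leibniz rule for differences then gives
\begin{align}
\Big|{\cal D}_n\prod_a\phi_a\Big|&\le q^q\int\Big[\sum_a\min(Y_a,\ell_n)\Big]^q\prod_a d\nu_a\nonumber\\
&\le q^q(2r+1)^{q-1}\sum_a\int\min(Y_a,\ell_n)^q\prod_{a'}d\nu_{a'} .
\label{leib}
\end{align}

Write $n=n_a+n'$. Then $\ell_n\le\ell_{n_a}+n'$ and $\min(Y,n')^q\le Y^{q-2}n'^2$. Hence
\begin{equation}
\min(Y_a,\ell_n)^q\le2^{q-1}\Big[\min(Y_a,\ell_{n_a})^q+2r\,Y_a^{q-2}\sum_{a'\ne a}n_{a'}^2\Big].
\label{key}
\end{equation}
Insert this in (\ref{leib}) and sum over all the indices. Every term factorizes, and there are three kinds.
\begin{itemize}
\item[a)] The first term of (\ref{key}), with $\phi_a$ a factor $h$. This gives at most $(S+\nu_*)(\lambda\nu_*)^r$.
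\item[b)] The first term, with $\phi_a$ a factor $L$. This involves only the finite $q$th moment of $\sum_n\lambda_n$.
\item[c)] The second term. This involves a moment of order $q-2$ in $Y$ for one factor, and a second moment in $n$ for a {\em different} factor. Both are finite, by the induction hypothesis, step 2 and (\ref{n2}).
\end{itemize}
In b) and c) the remaining factors contribute only their masses. For $\lambda\nu_*\le\frac12$ all the sums over $r$ converge, being geometric up to powers of $r$. So (\ref{master}) becomes
\[
S\le C_q'\,\lambda\,S+C(q,\delta).
\]
The constant $C_q'$ is independent of $\delta$, and neither constant depends on $\ell_*$.

Now fix $\delta$ so that $C_q'\lambda\le\frac12$, and let $\ell_*\to\infty$. The result is
\begin{equation}
\sum_n\int\min\{Y,(n+1)^\theta\}^q\,\mu_n(dY)<\infty .
\label{trunc}
\end{equation}

\smallskip\noindent
5. {\em The truncation costs only one power}:

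Assumption (A1) at $y=\frac12$ gives $\sum_n2^{-n}\int e^{\zeta Y}d\mu_n<\infty$ for some $\zeta>0$. Put $c_0=2\ln2/\zeta$.

Where $Y>c_0(n+1)$, we have $1\le2^{-n}e^{\zeta Y/2}$. This region therefore contributes a finite amount to every moment of $\mu$.

Where $Y\le c_0(n+1)$, we have $Y^{q-1}=Y^{\theta q}\le C\min\{Y,(n+1)^\theta\}^q$. This is integrable by (\ref{trunc}).

Hence $\int Y^{q-1}d\mu<\infty$. Since $\mu$ does not depend on $\delta$, this is the hypothesis of step 4 with $q$ replaced by $q+1$. Induction proves Theorem 2. $\Box$

\smallskip\noindent
6. {\em The Froissart bound improves by every power of the logarithm}:

Restore $m$, let $Y=\ln(w/m^2)$, and define
\[
R_q=\frac{Y-q\ln Y}{2m},\qquad
\sigma_q^>(w)=\frac{4\pi}{p^2}\sum_{l\ge pR_q}(2l+1)\,{\rm Im}f_l .
\]
Thus $\sigma_q^>$ is the cross section from all impact parameters beyond $R_q$.

By convexity, $\cosh\xi+\sinh\xi\cos\varphi\ge e^{\xi\cos\varphi}$. Laplace's integral for $P_l$ then gives $P_l(\cosh\xi)\ge I_0(l\xi)$. At $t=t_0$ we have $\sinh(\xi/2)=m/p$, so $l\xi\ge2mR_q-o(1)$ for the waves in $\sigma_q^>$. At large $w$, (\ref{pw}) implies
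\[
\Abs(w,t_0)\ge c\,w\,\sigma_q^>\,e^{2mR_q}\,Y^{-1/2}=c\,(w/m)^2\,\sigma_q^>\,Y^{-q-1/2}.
\]
Theorem 2 now gives
\begin{equation}
\int^\infty dY\;Y^{q'}\,\sigma_q^><\infty\qquad\mbox{for all }q,q' .
\label{clear}
\end{equation}
So the average of $\sigma_q^>$ over $[s,2s]$ vanishes faster than any inverse power of $\ln s$.

The lower partial waves contribute at most $4\pi R_q^2+O(R_q/p)$. Using $q+1$ in place of $q$ to absorb constants proves (\ref{froi}). The same holds for each $\pi\pi$ charge state, whose absorptive part is at most nine times the average.

\smallskip\noindent
7. {\em Momentum density does not decide when the cloud is black}:

Let two onia collide at impact parameter $b$, with momenta $P_A$ and $P_B$, so that $w\simeq4P_AP_B$. I read Bjorken's criterion locally. It predicts strong absorption if, at some transverse point, both momentum densities exceed a fixed value $\rho_*$.

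Choose the point on the line of centers, at a fixed distance $b_0$ from $B$ where $\rho_B>0$. By (\ref{rho}), the criterion is met in a suitable frame once
\[
w\ge\frac{4\rho_*^2}{\rho_A(b-b_0)\,\rho_B(b_0)}\sim{\rm const}\times b^4e^{2mb}.
\]
It therefore predicts strong absorption out to $R_4-O(1/m)$.

For any $q>4$, the ring between $R_q$ and that radius has an area that grows like $\ln s\,\ln\ln s$. Yet by (\ref{clear}) its average contribution to the cross section tends to zero. Strong phase shifts are excluded as well, since $|f_l|^2\le{\rm Im}f_l$.

The criterion thus fails for any $\rho_*$. The cloud has the momentum that Bjorken attributed to it. But Theorem 1 shows that this momentum is carried at $x\propto1/b$, far above the exponentially small $x$ at which the criterion would need it.

\smallskip\noindent
8. {\em What remains open}:

\begin{itemize}
\item[a)] {\em The leading coefficient}: I have not lowered $\pi/m^2$, and the proof gives no useful value of $s_q$. Equation (\ref{froi}) has no bearing on present collider energies.

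\item[b)] {\em Central collisions}: Step 7 concerns large $b$ at fixed onium size. It does not locate the energy at which the centers of small onia become black.

\item[c)] {\em Photons and nucleons}: Spin, the nucleon pole and virtual photons lie outside my assumptions. Replacing $1/\Omega$ by $x_B/Q^2$ in Theorem 1 suggests $x\propto m/(bQ^2)$ for the cloud of a virtual photon, but I have not proved it.
\end{itemize}

\end{document}
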